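\documentclass[twocolumn,english,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exit spectrum and divergent heat production of leaky Fermi accelerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multi-component Fermi accelerator coupled to an ideal gas through a hole of size $h$ has been predicted to produce heat at a rate of order $1/h$. We prove this law for a class of deterministic dispersing accelerators fed by a hot gas, and find its exact coefficient and the whole limiting distribution of exit speeds. We then show that $1/h$ can be exceeded. If an airlock separates the hole from the main chamber, the exit spectrum has a power-law tail with an explicit exponent. The stationary heat production is then infinite, at a fixed hole size and at any temperature, if and only if the area of the airlock does not exceed an explicit threshold.
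\end{abstract}
\maketitle

\section{Introduction}

A particle bouncing between periodically moving walls tends to gain energy. If all the frozen billiards are chaotic and ergodic, the mean energy is expected to grow quadratically in time. If the phase space is periodically split into components and reunited, the speed is multiplied in each period by an effectively random factor, and the growth is exponential \cite{STR,GRST,GRT}. Exponential growth has been proved for resonant rectangular billiards with moving slits \cite{Zhou,KZ}. The proof in \cite{KZ} follows unstable curves above an energy threshold, as we shall also do.

Shah, Gelfreich, Rom-Kedar and Turaev \cite{SGRT} connected an accelerator to an ideal gas by a hole of size $h$. They predicted that the energy production $G$ is independent of $h$ in the ergodic case and grows as $1/h$ in the multi-component case. Their argument, supported by numerics, leaves the coefficients undetermined. It assumes that the random walk model of the closed billiard applies to the open one, and that the number $N$ of collisions before exit behaves as in a static billiard, with $\overline{N^2}\sim h^{-2}$. A collision changes the speed by at most twice the wall speed, so the second assumption makes $1/h$ an upper limit for $G$.

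For static dispersing billiards with holes there are rigorous results on escape rates \cite{DWY}, Poisson statistics \cite{PS,BS} and linear response \cite{Can}. To our knowledge, none is available for the energy produced by a leaky accelerator.

In this paper we derive the energy production from the laws of reflection, for a variant of the divided Sinai accelerator of \cite{GRST,SGRT}. When the hole opens into the main chamber we obtain the exit spectrum and the coefficient of $1/h$, see Eqs.~\eqref{density}--\eqref{weak}. When it is screened by an airlock we obtain a power-law spectrum and an exact criterion for $G=\infty$, see Eqs.~\eqref{tail} and \eqref{criterion}. The idea that exponential acceleration and a constant escape probability together give a power law goes back to the theory of cosmic rays \cite{Fermi,Bell}. Here it is established for a deterministic billiard.

\section{Model}

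Let $Q$ be a rectangle, with sides parallel to the axes, from which finitely many disjoint closed discs are removed. The discs and the outer boundary do not move. Each period $T=T_1+T_2$ consists of a \emph{mixing phase} of duration $T_1$ followed by a \emph{stroke} of duration $T_2$. Flat partitions of zero thickness are inserted at the start of a phase and removed at its end. They cut $Q$ into rectangular chambers. All collisions are elastic.

Every disc either misses all flat walls of both phases, or is centered on one wall and stays away from its ends and from the other walls. Each chamber therefore unfolds, by reflections, into a torus with disjoint circular scatterers. We assume that this torus has finite horizon for every chamber but one. Examples are given in Sec.~\ref{examples}. Any path from a disc to the next disc has length at least some $d>0$. This remains true if partitions change on the way, because reflection in a line through the center of a disc preserves the radial velocity.

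The exceptional chamber $B$ exists during the stroke and meets no discs. A vertical bar, inserted at the start of the stroke, divides it into $B_1$ and $B_2$. The bar moves with constant velocity $u\neq0$, does not reach the side of $B$, and is removed at the end of the stroke. Let $|B_j|$ be the initial area of $B_j$ and $\rho_j$ the ratio of its initial to its final width. Then $\sum_j|B_j|/\rho_j=|B|$.

The hole is an arc of length $h$ on a half-disc of the outer boundary. During the stroke it belongs to a chamber $D\neq B$. We consider two arrangements.

\textbf{Exposed hole.} There are no partitions in the mixing phase. We put $Q_0=Q$.

\textbf{Screened hole.} In the mixing phase one partition cuts off a part of $D$ containing the hole. The rest of $Q$ is the main chamber $Q_0$. The region $D\cap Q_0$, of area $A>0$, is an airlock: it communicates alternately with the main chamber and with the hole.

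The particles have unit mass and do not interact. The gas outside is Maxwellian, with number density $n_g$ and temperature $v_0^2$. Thus a particle enters at a uniformly distributed moment of the period and point of the hole, with angle density $\frac12\cos\varphi$ and speed density proportional to $v^2e^{-v^2/2v_0^2}$. These entry data are the only source of randomness. The stationary energy production is
\begin{equation}
G=\frac{n_g h v_0}{2\sqrt{2\pi}}\;\E\left(v_{out}^2-v_{in}^2\right).\label{G}
\end{equation}

The motion in $B_j$ can be solved exactly. Write its horizontal extent as $[0,b(t)]$, where $\dot b=\pm u$, and unfold in space-time. The images of the walls are the straight lines $x_1=kb(t)$, $k\in\mathbb Z$. Put $X_1=x_1+v_1T_2$ and let $k$ be the even integer nearest to $X_1/b(T_2)$. The stroke acts on the horizontal coordinates by
\begin{equation}
(x_1,v_1)\mapsto\pm\big(X_1-kb(T_2),\;v_1-k\dot b\big).\label{fold}
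\end{equation}
Since $v_1-k\dot b=\rho_jv_1+O(1)$, the speed changes from $v$ to $\xi v+O(1)$, where
\begin{equation}
\xi=(\rho_j^2\cos^2\omega+\sin^2\omega)^{1/2}\quad\text{in }B_j,\label{xi}
\end{equation}
$\omega$ is the direction of motion, and $\xi=1$ outside $B$. We fix $\Lambda>1$ such that the new speed is at most $\Lambda\max(v,1)$, and at least $v/\Lambda$ for large $v$.

Regard $\xi$ as a random variable on $Q_0\times S^1$ with the uniform measure, and let $\zeta$ be $\xi$ conditioned on $B$. The angular averages of $\xi^{-2}$, $\xi^2$ and $\ln\xi$ in $B_j$ are $1/\rho_j$, $(1+\rho_j^2)/2$ and $\ln[(1+\rho_j)/2]$. Hence $\E\xi^{-2}=\E\zeta^{-2}=1$ and $\E\xi^2=1+P/|Q_0|$, where
\begin{equation}
P=\frac12\sum_j|B_j|(\rho_j^2-1).\label{P}
\end{equation}
By Jensen's inequality, $P>0$, $\E\xi^{-1}<1$ and
\[
\gamma:=\E\ln\zeta=\sum_j\frac{|B_j|}{|B|}\ln\frac{1+\rho_j}{2}>0 .
\]

For the exposed hole put $\kappa_1=T_1/(\pi|Q|)$, $\kappa_2=T_2/(\pi|D|)$ and
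\begin{align*}
p(w)&=1-e^{-\kappa_1w}\Big[1-\frac{|D|}{|Q|}\big(1-e^{-\kappa_2w}\big)\Big],\\
q(w)&=\frac{|B|e^{-\kappa_1w}}{|B|e^{-\kappa_1w}+|Q|\,p(w)} .
\end{align*}
With independent copies $\zeta_k$ of $\zeta$, define for $w>0$
\begin{equation}
f(w)=\frac{1-q(w)}{\gamma w}\;\E\prod_{k=1}^{\infty}q\Big(\frac{w}{\zeta_1\cdots\zeta_k}\Big).\label{density}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let the hole be exposed and small. Almost every particle exits, and the following hold.}

(i) \emph{At any fixed temperature there are $c,C>0$ such that $c/h\le G\le C\ln^2(1/h)/h$ for all small $h$.}

(ii) \emph{The function $f$ is a probability density. If $v_0\to\infty$ and $hv_0\to0$, the distribution of $hv_{out}$ converges to $f(w)\,dw$.}

(iii) \emph{If in addition $v_0/\ln^4(1/h)\to\infty$, then}
\begin{equation}
G=\frac{n_gv_0}{2\sqrt{2\pi}}\,\frac{M+o(1)}{h},\quad M=\int_0^\infty\! w^2f\,dw<\infty.\label{law}
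\end{equation}
\emph{As $u\to0$ with the other parameters of the billiard fixed,}
\begin{equation}
M=\frac{3\pi^2P^2}{8T^2}\,(1+o(1)).\label{weak}
\end{equation}

For the screened hole put
\[
m(s)=\E\big[\xi^s\,\mathbf 1_{Q_0\setminus D}\big].
\]
This function is convex, $m(0)=1-A/|Q_0|<1$, and $m(s)\to\infty$ as $s\to\infty$ because one $\rho_j$ exceeds $1$. So $m(\alpha)=1$ has a unique positive root $\alpha$. Moreover $m(2)=1+(P-A)/|Q_0|$, so $\alpha\le2$ exactly when $A\le P$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the hole be screened. There is $h_0>0$ such that, for every $0<h\le h_0$ and every $v_0>0$, almost every particle exits and}
\begin{equation}
cR^{-\alpha}\le\Pr(v_{out}>R)\le C_\varepsilon R^{-\alpha+\varepsilon}\label{tail}
\end{equation}
\emph{for all $R\ge1$ and $\varepsilon>0$, with positive constants depending on $h$ and $v_0$. Consequently,}
\begin{equation}
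G=\infty\quad\Longleftrightarrow\quad A\le P.\label{criterion}
\end{equation}
\emph{If $A\le P$, exits in the $n$-th period after entry contribute at least $c\,m(2)^n$ to $\E v_{out}^2$ for all large $n$.}

\section{One period of the motion}

We construct a class of distributions, supported on curves, that reproduces itself after every phase. In this section $c,C>0$ and $\theta\in(0,1)$ may change from line to line, but depend neither on the speed nor on the small size $h$.

\subsection{Static chambers}

Let $F$ be the disc-to-disc collision map of an unfolded chamber. It preserves the probability measure $\mu\propto\cos\varphi\,dr\,d\varphi$, where $r$ is arc length. The homogeneity strips are bounded by the lines $|\varphi|=\pi/2-k^{-2}$, $k\ge k_0$.

A \emph{standard pair} is a short curve $\varphi(r)$ in one strip, together with a probability density on it. The slope lies between two positive constants, $\varphi''$ is bounded, and the logarithm of the density has a bounded $\frac13$-H\"older constant. A \emph{standard family} is a mixture of such pairs, and $Z$ denotes the sum, or integral, of weight divided by length over its curves. A strip of width $\delta$ in $r$ carries mass at most $CZ\delta$. Cutting each curve into at most $k$ pieces multiplies $Z$ by at most $Ck$. We use three known facts.

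(F1) \emph{Invariance and growth} (\cite{CM}, Chs.~4, 5, 7; see also \cite{SYZ}). The image of a standard family is standard. After a number of steps determined by the initial regularity bounds, these bounds can be replaced by ones depending only on the table. The map $F^{-n}$ contracts the image curves by a factor $C\theta^n$, and
\begin{equation}
Z_n\le C(\theta^nZ_0+\text{total mass}).\label{growth}
\end{equation}

(F2) \emph{Coupling} (\cite{CM}, Ch.~7). A standard probability family with bounded $Z$ can be coupled with $\mu$ so that, except with probability $C\theta^n$, the two orbits lie on one stable manifold after $n$ steps. After $k$ further steps they are within distance $C\theta^k$.

(F3) \emph{Equidistribution for the flow} (\cite{BNST}, main theorem, based on \cite{BDL}). Move a standard pair of length $l$ by the unit speed flow for a time $t$. The mean of a Lipschitz function $\phi(x,\omega)$ then differs from its uniform average $\langle\phi\rangle$ by at most $Cl^{-1}\|\phi\|_{\rm Lip}e^{-ct}$. The theorem is stated for curves at a fixed distance from the discs, which a preliminary flight of length $d/2$ provides.

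\subsection{Beams}

Write $e=(\cos\omega,\sin\omega)$ and $e^\perp=de/d\omega$. A \emph{beam} is a $C^2$ family of states $(x,\omega,v)(y)$ in one chamber, where $y$ ranges over an interval $J$ with $|J|\le1$, together with a probability density on $J$. The first two derivatives of $x,\omega,v$ and the $\frac13$-H\"older constant of the log-density must be bounded by a constant $\Gamma$. We also require
\begin{equation}
a:=x'\cdot e^\perp\ge0,\quad\omega'\ge0,\quad a+\tau\omega'\ge1/\Gamma,\label{beam}
\end{equation}
where $\tau$ is the path length to the next disc. The last condition is omitted in $B$.

The speed of a beam is the minimum of $v(y)$, denoted again by $v$. A beam is \emph{admissible} if $v\ge v_*$ and $|J|\ge e^{-\ln^2v}$. We choose first $\Gamma$ and then $v_*$ large. For a mixture of beams, $Z$ is the sum of weight divided by $|J|$. A quantity is \emph{negligible} if it is $O(v^{-k})$ for every $k$.

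Two distributions are mixtures of beams with $Z\le C$. The first is the uniform distribution in a chamber at a given speed: use segments perpendicular to $e$, for which $a=1$ and $\omega'=0$. The second describes the particles entering at a given time and speed. Here we use point sources, with $a=0$ and $\omega'=1$, and cut their density $\frac12\cos\varphi$ by the homogeneity strips, so that $Z\le C\sum k^{-2}$. This decomposition of a hole is also used in \cite{Can}.

\medskip\noindent\textbf{Lemma 1.} \emph{In a static chamber, a beam becomes at its first disc collision a standard family with $Z\le C/|J|$. On each smooth piece of its image at the $n$-th collision,}
\begin{equation}
|dy/dr|+|d^2y/dr^2|\le C\theta^n.\label{contract}
\end{equation}

\noindent\emph{Proof.} Put $\bar a=a+\tau\omega'$ and let $\mathcal K$ be the curvature of the disc. Differentiating the collision point $x+\tau e$ gives
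\begin{gather*}
\frac{dy}{dr}=\pm\frac{\cos\varphi}{\bar a},\qquad
\frac{d\varphi}{dr}=\mathcal K+\frac{\omega'\cos\varphi}{\bar a},\\
\frac{d\tau}{dr}=\pm\sin\varphi-(x'\cdot e)\frac{dy}{dr}.
\end{gather*}
These are bounded by \eqref{beam}. Hence $\bar a$ and $\omega'$ have bounded $r$-derivatives, and $y(r)$ and $\varphi(r)$ are bounded in $C^2$. The density acquires the factor $\cos\varphi/\bar a$. Its logarithm is uniformly $\frac13$-H\"older within a strip, and the factor is $O(k^{-2})$ in the $k$-th strip. So each interval of continuity contributes at most $C/|J|$ to $Z$.

The number of these intervals is bounded. Indeed, boundedly many discs are within reach. While a ray meets a given disc, its impact parameter is monotone in $y$ with bounded derivative, so a complete passage across the disc takes a $y$-interval of length at least $c$.

A standard curve satisfies the beam conditions, for some constant, with $y=\pm r$. Thus every later inverse step also has bounded second derivative. By (F1) and the chain rule, the second derivative of $n$ inverse steps is at most $C\sum_k\theta^{k-1}\theta^{2(n-k)}\le C\theta^n$. $\square$

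\medskip
From now on an admissible beam spends a fixed time $\Delta t$ in a static chamber $S$, and its path length $\ell=v\Delta t$ satisfies $\sqrt v\le\ell\le Cv$. We follow the closed billiard in $S$, continued past the end of the phase if necessary, and record its hits on the hole.

Let $\sigma_n$ be the path length that remains after the $n$-th collision. By the reflection law, the first variation of the length of a billiard path consists of its two endpoint terms. Therefore
\begin{equation}
\frac{d\sigma_n}{dr}=\mp\sin\varphi+\beta,\quad\beta=(v'\Delta t+x'\cdot e)\frac{dy}{dr}.\label{clock}
\end{equation}
By \eqref{contract}, $\beta=O(\theta^n)$ in $C^1$.

In particular $d\sigma_n/dr$ is bounded. Suppose that $\sigma_n\ge\sigma$ on a subfamily at the $n$-th collision. Cut its curves into pieces of length at most $e^{-c'\sigma}$, with $c'$ small, freeze $\sigma_n$ on each piece, and apply (F3). If $\phi$ is independent of $\omega$ near the discs, it is Lipschitz along orbits, and we obtain for the final state
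\begin{equation}
\Big|\int\phi-\text{mass}\cdot\langle\phi\rangle\Big|\le CZ\|\phi\|_{\rm Lip}\,e^{-c\sigma}.\label{equi}
\end{equation}
Approximation from above and below extends this, with a smaller $c$, to piecewise Lipschitz functions with jumps along the partitions and the bar, such as $\xi^s$. For a whole admissible beam the error is negligible.

\subsection{Escape}

\noindent\textbf{Lemma 2.} \emph{Let $S$ contain the hole.}

(a) \emph{The exit probability is at most $Ch(\ell+1/|J|)$.}

(b) \emph{The survival probability is at most $Ce^{-c\min(h\ell,\sqrt\ell)}$.}

(c) \emph{If $h\to0$, $h\ell\to z\in(0,\infty)$ and $|J|\ge\sqrt h$, then for $\phi$ as above}
\[
\E[\phi(\text{final state});\text{survival}]\to e^{-z/(\pi|S|)}\langle\phi\rangle .
\]

\noindent\emph{Proof.} Let $H$ be the set of collisions in the hole. By \eqref{growth}, the $n$-th collision lies in $H$ with probability at most $Ch(1+\theta^n/|J|)$. Summation gives (a).

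The same estimate for the point sources gives $\mu(H\cap F^{-n}H)\le Ch^2$ for all $n\ge1$. By inclusion and exclusion,
\begin{equation}
\mu(\text{a hit within $b$ collisions})=b\mu(H)+O(b^2h^2).\label{block}
\end{equation}

Next let $\nu$ be a standard probability family with $Z\le C$. If an event $E$ is determined by the hits up to collision $N$, and $E'$ by the hits from collision $N+g$ on, then
\begin{equation}
|\nu(E\cap E')-\nu(E)\mu(E')|\le C\theta^g.\label{mix}
\end{equation}
To see this, consider the curves at collision $N'=N+\lfloor g/3\rfloor$. If $\mathbf 1_E$ is not constant on such a curve, its preimage at some collision $k\le N$ lies within $C\theta^{N'-k}$ of an edge of the hole. These curves have total mass at most $C\theta^{g/3}$. The rest of $E$ is a standard family with $Z\le C$. If its mass is below $\theta^{g/3}$, we are done. Otherwise its normalization has bounded $Z$ after another $g/3$ steps, and we couple it with $\mu$ within a further $g/6$ steps by (F2). The two orbits disagree about a hit at time $N+g+j$ only if the $\mu$-distributed one is within $C\theta^{g/6+j}$ of an edge. Summing over $j$ proves \eqref{mix}.

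For (b), skip $C\ln^2v$ collisions, after which $Z\le C$. There remain at least $N=\lfloor c\ell\rfloor$ collisions. Divide them into blocks and gaps, all of length $\lceil\max(1/h,\sqrt N)\rceil$. By \eqref{block} with $b=\lfloor c/h\rfloor$, each block contains a hit with $\mu$-probability at least $c$. By \eqref{mix}, the probability $p_j$ of surviving $j$ blocks satisfies $p_{j+1}\le(1-c)p_j+C\theta^{\sqrt N}$. This gives (b).

For (c), let $\bar\tau$ be the mean free path. The mean free path formula gives $\mu(H)/\bar\tau=h/(\pi|S|)$. Put $N=\lfloor(1-\varepsilon)\ell/\bar\tau\rfloor$. Use blocks of length $\lceil h^{-1/2}\rceil$, each preceded by a gap of length $g=\lceil\ln^2h\rceil$. A hit in some gap has probability $o(1)$. By \eqref{block} and \eqref{mix}, the probability of no hit in $N$ collisions tends to $e^{-(1-\varepsilon)z/(\pi|S|)}$.

By (F2) and the ergodic theorem, the number of collisions in the phase, divided by $\ell/\bar\tau$, tends to $1$ in probability. So the last event differs from survival by a set of mass $O(\varepsilon)+o(1)$. Up to mass $o(1)$ it is also a union of curves at collision $N+g$, with $Z\le C$ and $\sigma_{N+g}\ge c\varepsilon\ell$. Apply \eqref{equi} to this union and let $\varepsilon\to0$. $\square$

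\subsection{Reproduction of beams}

\noindent\textbf{Lemma 3.} \emph{After negligible mass is discarded, the surviving part of an admissible beam is, at the end of the phase, a mixture of admissible beams with $Z\le C\ln^4v$. For the part then enclosed in $B$, the same is true at the end of the stroke.}

\medskip\noindent\emph{Proof.} Put $g=\lceil\ln^2v\rceil$. The last collision of the phase has an index $n$ with $c\sqrt v\le n\le Cv$, so $Z_{n-g}\le C$. Call a curve at collision $n$ terminal if this collision is the last for one of its points. On its ancestor at collision $n-g$ we have $|\sigma_{n-g}|\le Cg$ everywhere. Each orbit has at most $Cg$ collisions with this property. Apply \eqref{growth} to the ancestors and sum over $n$. The terminal curves together have
\[
Z\le Cv\theta^g+Cg\le Cg .
\]

Discard a terminal curve if its preimage at a collision $k\le n-g$ meets an edge of the hole. The mass lost is at most $C\sum_n\sum_{k\le n-g}\theta^{n-k}(1+\theta^k/|J|)$, which is negligible. At each of the last $g$ collisions the edges cut the curve a bounded number of times. So the survivors have $Z\le Cg^2$.

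Now restrict to $\sigma_n\ge e^{-g}$ and $\sigma_{n+1}<0$. Points with $0\le\sigma_n<e^{-g}$ finish within $e^{-g}$ of a disc, and have negligible mass by \eqref{equi}. By \eqref{clock}, $\sigma_n$ is strictly monotone where $|\varphi|\ge\pi/4$, and strictly convex or concave elsewhere. The same holds for $\sigma_{n+1}$, in the coordinates of the next collision, on each of boundedly many intervals of continuity. Hence the restriction makes a bounded number of cuts.

Parametrize each piece by the outgoing direction $\omega$. This is a uniformly $C^2$ change of variable, since $|d\omega/dr|=\mathcal K+d\varphi/dr$. By \eqref{clock} the final position satisfies
\begin{equation}
\frac{dx}{d\omega}=a\,e^\perp+\tilde\beta e,\quad a=\sigma_n+\frac{\cos\varphi}{\mathcal K+d\varphi/dr},\label{front}
\end{equation}
where $\tilde\beta=\beta\,dr/d\omega$ and $dv/d\omega$ are $O(\theta^n)$ in $C^1$. As $a\ge e^{-g}$, the tangent turns at the rate $1+O(\theta^ne^{2g})$. The curve $x(\omega)$ is thus strictly convex, and crosses the unfolded walls of both phases a bounded number of times. Cut it there and fold it back into $Q$.

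The pieces satisfy \eqref{beam}, because $a+\tau\ge\sigma_n+\tau\ge d$. By (F1) and \eqref{contract}, their regularity bounds do not depend on $\Gamma$ once $v_*$ is large. So they are beams if $\Gamma$ was chosen large enough.

Take one of these beams in $B_j$, with interval $J$ and speed $V$, and use the parameter $y=T_2V\omega$. By \eqref{front}, the unfolded position $X=x+T_2ve$ at the end of the stroke and the velocity $ve$ obey
\[
\frac{dX}{dy}=e^\perp+O(V^{-1}),\quad\frac{d(ve)}{dy}=\frac{e^\perp}{T_2}+O(V^{-1}),
\]
and their second derivatives are $O(V^{-1})$. The curve $X$ is again strictly convex, and has length at most $CV|J|$. Cut it at the unfolded walls and into $y$-intervals of length at most $1$. This gives at most $C(1+V|J|)$ pieces, on which the density is at most $C/(V|J|)$. Their $Z$ is therefore at most $C/|J|$.

On each piece, the map \eqref{fold} and the vertical folding shift $X$ and $ve$ by constants and then reflect them in the axes. Before the reflections, the new velocity is $v(\rho_j\cos\omega,\sin\omega)+O(1)$. Its direction $\tilde e$ satisfies $\tilde e^\perp\cdot e^\perp=\tilde e\cdot e\ge c$. Hence the new $a$ is at least $c$ and the new $\omega'$ is positive. A reflection reverses both signs, which is undone by reversing $y$. So the pieces are beams, again with bounds independent of $\Gamma$.

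Finally, discard the beams that are not admissible. The short ones have negligible mass by the bound on $Z$. Speeds below $v_*$ arise only if $v\le\Lambda v_*$, and this case is absorbed in the constants of $O(v^{-k})$. $\square$

\section{Energy production}

By Lemma 3, the successive beams containing a particle form a Markov chain, stopped when the particle exits or is discarded. Given the history of the chain, the particle is distributed according to the density of its current beam. Let $V_n$ be the speed of the beam at the start of the $n$-th period after entry. Expectations involving $V_n$ count only chains that have not stopped.

A particle entering at a large speed $v$ starts in a point source. We discard it if this beam is not admissible, or if its remaining path in the current phase is shorter than $\sqrt v$. This has probability at most $Cv^{-1/2}$.

Discarded particles still move in the billiard, and we control them by Liouville's theorem. The evolution is invertible almost everywhere and preserves the four-dimensional phase volume. The entry distribution has density at most $(\sqrt{2\pi}\,Tv_0^3h)^{-1}$ with respect to the flux of this volume through the hole. A state at the start of a period determines its past back to the entry. Hence, for every set $\mathcal A$ of such states,
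\begin{equation}
\E(\text{number of visits to }\mathcal A)\le\frac{{\rm vol}(\mathcal A)}{\sqrt{2\pi}\,Tv_0^3h}.\label{liouville}
\end{equation}
In particular, almost every particle whose speed stays bounded exits. We write $v_{\max}$ for the supremum of the speed before exit.

\subsection{The limiting walk}

Consider the following walk on $w>0$. In each period it exits with probability $1-e^{-\kappa_1w}$. Otherwise a uniform point of $Q\times S^1$ is drawn, and if this point is in $D$ the walk exits with probability $1-e^{-\kappa_2w}$. If the walk survives, $w$ is multiplied by $\xi$. Then $p(w)$ is the exit probability per period, and $q(w)$ is the probability of reaching $B$ before exit. Let $W_w$ be the exit value of the walk started at $w$.

\medskip\noindent\textbf{Lemma 4.} \emph{As $w\to0$, $W_w$ converges, in distribution and with all positive moments, to a variable $W$ with density $f$. Its second moment satisfies \eqref{weak}.}

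\medskip\noindent\emph{Proof.} Put $w_n=w\zeta_1\cdots\zeta_n$. For a continuous $\phi$ with compact support in $(0,\infty)$,
\[
\E\phi(W_w)=\sum_{n\ge0}\E\Big[\phi(w_n)(1-q(w_n))\prod_{k<n}q(w_k)\Big].
\]
The walk $\ln w_n$ has bounded nonlattice steps with mean $\gamma>0$. By the renewal theorem (\cite{Feller}, Sec.~XI.9), its expected occupation measure is uniformly bounded on unit intervals, and tends to Lebesgue measure divided by $\gamma$ as $w\to0$.

Keep only the last $K$ factors of the product. Conditioning on $w_{n-K}$ and applying the renewal theorem gives the limit $\int\phi f_K$, where $f_K$ is \eqref{density} with $K$ factors. To estimate the error, use $1-q(w)\le C\min(w,1)$ and $\eta:=\E\zeta^{-1/2}<1$. Given $w_k$, Markov's inequality bounds the probability that $w_{k+j}\in{\rm supp}\,\phi$ by $Cw_k^{-1/2}\eta^j$. So the error is at most
\[
C\sum_k\E\min(w_k^{1/2},w_k^{-1/2})\sum_{j>K}\eta^j\le C\eta^K,
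\]
uniformly in $w$. Thus $\E\phi(W_w)\to\int\phi f$.

The occupation bound also gives $\Pr(W_w\le\delta)\le C\delta$. To exceed a level $x\ge w$, the walk must survive its first mixing phase above $x/\Lambda$, so $\Pr(W_w>x)\le e^{-\kappa_1x/\Lambda}$. No mass is lost in the limit, and the moments converge.

Put $\psi(s)=\E\xi^s-1$. The mean increment of $w^s$ in one period is $\psi(s)w^se^{-\kappa_1w}$. The exit distribution equals $p(w)$ times the expected occupation measure of the walk, counted by periods. Summing the increments and letting $w\to0$ gives
\[
\E W^s=\frac{\psi(s)}{\kappa}\,\E\big[W^{s-1}\chi(W)\big],\quad s=1,2 .
\]
Here $\kappa=p'(0)=T/(\pi|Q|)$, and $\chi(w)=\kappa we^{-\kappa_1w}/p(w)$ is bounded, independent of $u$, and equal to $1+O(w)$. Therefore $M=\psi(1)\psi(2)\kappa^{-2}(1+o(1))$ as $u\to0$.

In this limit $\ln\xi\to0$ uniformly. Expanding to second order and using $\psi(-2)=0$, we get $\psi(s)=(s+s^2/2+o(1))\E\ln^2\xi$. So $\psi(1)/\psi(2)\to3/8$. Since $\psi(2)=P/|Q|$, Eq.~\eqref{weak} follows. $\square$

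\subsection{Proof of Theorem 1}

Condition first on a large entry speed $v$. By \eqref{xi} and \eqref{equi}, for large $v_*$,
\[
\E(V_{n+1}^{-1}\mid\text{past})\le\big(\E\xi^{-1}+C/V_n\big)V_n^{-1}\le\theta V_n^{-1}.
\]
This has two consequences. First, $\sum_n\E V_n^{-1}\le C/v$. The probability of being discarded in one period is at most $C/V_n$, so
\begin{equation}
\Pr(\text{ever discarded})\le Cv^{-1/2}.\label{lost}
\end{equation}
Second, the expected number of $n$ with $V_n\in[2^k,2^{k+1})$ is at most $C$. To see this, sum $\E V_n^{-1}$ from the first visit to the interval.

Fix a small $\delta>0$, let $hv<\delta/\Lambda$, and run the chain until $V_n\ge\delta/h$. By Lemmas 2(a) and 3, the probability that it exits earlier is at most
\[
Chv+Ch\sum_{2^k\le\delta/h}2^k\le C\delta .
\]
In the same way, the probability of arriving in a beam with $|J|<\sqrt h$ is at most $C\sqrt h\ln^5(1/h)$.

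Consider then a beam with $|J|\ge\sqrt h$ and $hV_n\to w>0$. By Lemma 2(c), it survives the mixing phase with limiting probability $e^{-\kappa_1w}$, and the survivors are uniformly distributed. By Lemma 3, all but $o(1)$ of their mass is again in beams with $|J|\ge\sqrt h$. Lemma 2(c) then applies in $D$, and Eq.~\eqref{xi} applies in $B$. So one period of $hV_n$ converges to one step of the limiting walk. By induction this holds for any fixed number of periods.

The limiting walk exits almost surely, so the rescaled exit speed converges to $W_w$. Since the approximating sequence was arbitrary, the convergence is uniform for $w\in[\delta,\Lambda\delta]$. Average over $v_{in}$, using $\E v_{in}^{-1/2}=Cv_0^{-1/2}$ and $hv_0\to0$, and then let $\delta\to0$. Lemma 4 gives (ii).

At a fixed temperature, restrict to entry speeds in a fixed interval, so high that the bound \eqref{lost} is below $1/4$. The same argument with a fixed small $\delta$ gives $\E v_{out}^2\ge c/h^2$. This is the lower bound in (i).

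It remains to control large speeds. If $v_{in}\le R$ and $v_{\max}>\Lambda^2R$, with $R$ large, then the particle survives a complete mixing phase at a speed in $(\Lambda R,\Lambda^2R]$. Decompose the uniform distribution into beams and apply Lemma 2(b) to bound the volume of such states. By \eqref{liouville},
\begin{multline*}
\Pr(v_{\max}>\Lambda^2R)\le\Pr(v_{in}>R)\\
+Ch^{-1}R^2\big(e^{-chR}+e^{-c\ln^2R}\big).
\end{multline*}
This includes the discarded particles, and is uniform for $v_0$ bounded away from zero. Thus $v_{\max}<\infty$, and almost every particle exits. Integration shows that, for $hv_0\le1$ and a large constant $K$,
\begin{equation}
\E\big[v_{out}^2;\ hv_{out}>K\ln(1/h)\big]\to0.\label{cutoff}
\end{equation}
The upper bound in (i) follows.

By \eqref{lost} and \eqref{cutoff}, the discarded particles contribute at most $Cv_0^{-1/2}\ln^2(1/h)+o(1)$ to $h^2\E v_{out}^2$. This tends to zero under the hypothesis of (iii). For the others, apply Lemma 2(b) at the first $n$ with $V_n\ge x/h$. For $x\ge1$ it gives
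\begin{multline*}
\Pr(hv_{out}>\Lambda^2x,\ \text{not discarded})\\
\le\Pr(hv_{in}>x)+Ce^{-c\sqrt x}.
\end{multline*}
Hence $(hv_{out})^2$ is uniformly integrable on this event, and (ii) yields $h^2\E v_{out}^2\to M$. Also $h^2\E v_{in}^2=3h^2v_0^2\to0$. Substitution in \eqref{G} proves \eqref{law}. $\square$

\subsection{Proof of Theorem 2}

Start the chain with a beam in $Q_0$, and stop it also when it is in $D$ at the beginning of a stroke. Until then the particle cannot reach the hole. By \eqref{xi}, \eqref{equi} and Lemma 3, for every fixed $s\ge0$,
\begin{equation}
\E(V_{n+1}^s\mid\text{past})=\big(m(s)+O(1/V_n)\big)V_n^s.\label{moment}
\end{equation}
Taking $s=0$ shows that the lifetime of the chain has a geometric tail.

\emph{Lower bound.} Let $s\ge\alpha$ and $0<\lambda<\min(1,\alpha)$. By convexity, $m(s-\lambda)<m(s)$. Put
\[
U(v)=\max\big(v^s-\bar v^{\lambda}v^{s-\lambda},0\big).
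\]
For $V_n>\bar v$, Eq.~\eqref{moment} shows that the conditional mean of $U(V_{n+1})$ exceeds $m(s)U(V_n)$ by at least
\[
\big(m(s)-m(s-\lambda)\big)\bar v^{\lambda}V_n^{s-\lambda}-CV_n^{s-1}.
\]
This is positive if $\bar v$ is large. For $V_n\le\bar v$ we have $U(V_n)=0$. So in all cases
\begin{equation}
\E\big(U(V_{n+1})\mid\text{past}\big)\ge m(s)\,U(V_n).\label{sub}
\end{equation}

Consider the particles entering in the first half of a stroke with speeds in $[2\bar v,3\bar v]$. They have positive probability at every temperature. By \eqref{equi} and Lemmas 2(a) and 3, the fraction of them that begin the next period in admissible beams in $Q_0$ is at least $A/|D|-Ch\bar v-C/\bar v$. This is positive if $\bar v$ is large and $h\le h_0$, where $h_0$ does not depend on $v_0$. On these beams $U\ge c$.

Take $s=\alpha$ and stop when $V_n>R$. Then $U(V_n)$ is a submartingale bounded by $CR^\alpha$, so the chain exceeds $R$ with probability at least $cR^{-\alpha}$. For large $R$, Eq.~\eqref{equi} and Lemma 2(b) show that it next enters $D$ and exits, at unchanged speed, with probability at least $A/(2|Q_0|)$. This proves the lower bound in \eqref{tail}.

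If $A\le P$, take $s=2$ in \eqref{sub} to obtain $\E V_n^2\ge c\,m(2)^n$. The contribution of any bounded range of speeds tends to zero, because the lifetime has a geometric tail. The exit estimate just used then gives the last claim of the theorem.

\emph{Upper bound.} Fix $0<s<\alpha$ and a small $\varepsilon>0$. Let $R$ be large and put $R_1=R^\varepsilon$. Suppose that $v_{in}\le R_1/\Lambda$ and $v_{\max}>R$. Before the speed first exceeds $R$, there is a last start of a period at which it is at most $R_1$. The state at that moment belongs to the following set $\mathcal A$: the particle is in $Q_0$, has speed in $[R_1/\Lambda,R_1]$, and goes on to exceed $R$ before it exits or starts a period at a speed below $R_1/\Lambda$.

Start the chain from the uniform distribution on this shell, whose volume is at most $CR_1^2$. Stop it also if $V_n<R_1/(2\Lambda)$. By \eqref{moment}, $V_n^s$ is then a supermartingale. So the chain reaches $R/2$ with probability at most $C(R_1/R)^s$.

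A state of $\mathcal A$ not counted in this way is either discarded or survives a stroke in $D$. Since $h$ is fixed, Lemmas 2(b) and 3 bound the probability of this by $O(R_1^{-k})$ per period, for every $k$. The mean lifetime is bounded, so the same bound holds in total. By \eqref{liouville},
\[
\Pr(v_{\max}>R)\le\Pr(v_{in}>R_1/\Lambda)+CR^{-s+\varepsilon(s+2)} .
\]
Taking $s$ close to $\alpha$ and $\varepsilon$ small gives the upper bound in \eqref{tail}. It also shows that almost every particle exits. Finally, \eqref{tail} implies that $\E v_{out}^2=\infty$ exactly when $\alpha\le2$, which is \eqref{criterion}. $\square$

\section{Examples\label{examples}}

\textbf{Construction of the table.} Let $D$ be a vertical strip at the left end of the rectangle. Divide the remainder into a central rectangle $B$ and four rectangles arranged around it as a pinwheel. The inner side of each of the four then extends beyond $B$. For a screened hole, let the partition of the mixing phase be a vertical segment across $D$.

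Center a small disc on every side of every chamber other than $B$, away from $B$ and from the junctions of the walls. Put the hole on the half-disc of the left wall. Fill the remaining space outside $B$ with a triangular array of almost touching discs of spacing $\epsilon$, omitting those within $\epsilon$ of a wall or of an earlier disc.

For small $\epsilon$, all chambers other than $B$ have finite horizon. Indeed, free flights inside the array have length $O(\epsilon)$. If infinite free lines existed for arbitrarily small $\epsilon$, a limit of them would lie in the union of the unfolded walls, the earlier circles and the copies of $B$. Such a line must run along a wall. It would then pass through the disc centered on that wall, which is impossible.

\textbf{Both regimes occur.} Insert the bar in the middle of $B$ and move it by a quarter of the width of $B$. Then $\rho_1=2/3$, $\rho_2=2$ and $P=11|B|/18$. Any airlock of at most this area gives $G=\infty$, and its width can be chosen freely in the construction. Conversely, $P\to0$ as $u\to0$ on a fixed table, so a sufficiently weak stroke gives a finite $G$.

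\section{Discussion and Conclusion}

Theorem 1 proves the $1/h$ law of \cite{SGRT} for these accelerators, with no stochastic assumption on the dynamics and no free coefficient. For a weak stroke $P$ is proportional to $u^2$, so Eq.~\eqref{weak} also confirms the fourth power of the wall speed predicted there. The areas of $Q$ and $D$ drop out in this limit.

Theorem 2 shows that the law depends on where the hole is placed. With an exposed hole, a particle much faster than $1/h$ leaves within one period, and this cuts off the spectrum. With a screened hole it must first be caught in the airlock, and the probability of this tends to $A/|Q_0|$ per period at high speed. Since $v_{out}\le v_{in}+2|u|N$, the number of collisions then has a heavy tail instead of a geometric one. The output over any finite time is finite. For $A<P$, however, the output per period of an initially empty accelerator grows at least as fast as $[1+(P-A)/|Q_0|]^n$.

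Some questions remain open. At a fixed temperature our bounds for the exposed hole differ by a factor $\ln^2(1/h)$, because the discarded particles, including those that become slow, are controlled only by phase volume. The proofs use a flat, uniformly moving bar that is separated from the discs, so they do not cover the particular tables simulated in \cite{SGRT}. Nor do they address the prediction made there for ergodic accelerators.

\end{document}
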